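\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Lookup}{\textsc{Lookup}}
\newcommand{\Branch}{\textsc{Branch}}
\newcommand{\Build}{\textsc{Build}}
\newcommand{\Split}{\textsc{Split}}

\begin{document}
\title{Full Persistence in the Cache-Oblivious Model\\ via Nested Ordered Lists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A data structure is \emph{fully persistent} if each of its versions can be both queried and updated. In the RAM model every data structure can be made fully persistent with a doubly logarithmic slowdown, but the transformation destroys locality of reference. In the cache-oblivious model, where locality must be preserved for an unknown block size $B$, a general transformation has been known only for partial persistence.

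This paper gives a general cache-oblivious transformation for full persistence. Fix $\varepsilon>0$, and let the original structure occupy $U$ words. Suppose an operation costs $T$ block transfers in a cache that has blocks of size $B^{1-\varepsilon}$ and holds $\Theta((\log\log U)^2)$ times fewer blocks than the real cache. Then the operation can be run on any version using $O(T(\log\log U)^2)$ transfers in the worst case if it is a query, and $O(T(\log\log U)^4)$ amortized expected transfers if it is an update. After $n$ writes the space is $O((U+n)\log\log U)$ words. The earlier transformation for partial persistence, due to Davoodi, Fineman, Iacono and \"Ozkan, has overhead $O(\log_B U)$, also with respect to a polynomially smaller block size.

The main tool is predecessor search on subsets of an ordered list, as developed by Dietz and by Kopelowitz. It is used to translate a position in the list of versions into positions in ever shorter lists, each stored contiguously with the part of the memory that it describes.
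\end{abstract}

\section{Introduction}\label{sec:intro}

\emph{Persistence} is the ability of a data structure to retain its past. An ordinary, or \emph{ephemeral}, structure loses its old state with every update. A \emph{partially persistent} structure allows queries on all versions and updates on the newest one. A \emph{fully persistent} structure allows updates on all versions as well, so its versions form a tree. Writable snapshots in file systems and databases are typical examples.

In such applications the running time is dominated by traffic between levels of the memory hierarchy. In the external memory model of Aggarwal and Vitter~\cite{AV88}, data moves in blocks of $B$ words to and from a cache of $M$ words, and the cost is the number of block transfers. An algorithm is \emph{cache-oblivious}, in the sense of Frigo, Leiserson, Prokop and Ramachandran~\cite{FLPR99}, if it does not know $M$ and $B$. Its bounds then apply to all levels of the hierarchy at once.

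The problem considered here is whether every cache-oblivious data structure can be made fully persistent while keeping its locality. To the best of the author's knowledge no such transformation was known. It is shown here that one exists. Let $U$ be the size of the ephemeral memory. Relative to the ephemeral cost with block size $B^{1-\varepsilon}$, queries slow down by a factor of $O((\log\log U)^2)$ and updates by an amortized expected factor of $O((\log\log U)^4)$. The space is within a factor of $O(\log\log U)$ of linear. The exact statement is Theorem~\ref{thm:main}.

\subsection{Persistence and Locality}

\paragraph{Internal Memory:} Driscoll, Sarnak, Sleator and Tarjan in~\cite{DSST89} made linked structures of bounded in-degree fully persistent with constant amortized overhead. They arranged the version tree as a list, in which each update is followed by an element that undoes it. Dietz in~\cite{Dietz89} extended full persistence to arrays, and hence to all RAM data structures, with a doubly logarithmic amortized expected overhead. Reading a cell amounts to finding the predecessor of a version among the list elements that write to that cell.

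Kopelowitz in~\cite{Kop12} isolated this task as \emph{predecessor search on dynamic subsets of an ordered dynamic list} (POLP), removed the amortization, and applied it to on-line suffix tree construction. His solution uses order-maintenance tags as integer keys, and arranges that only a few keys are affected when tags change. Applied directly to an array, these solutions may spend several block transfers on every step, even during a scan.

\paragraph{Known Block Size:} Becker, Gschwind, Ohler, Seeger and Widmayer in~\cite{BGOSW96} gave optimal partially persistent B-trees. Brodal, Sioutas, Tsakalidis and Tsichlas in~\cite{BSTT20} gave fully persistent B-trees, together with a general method for pointer-based structures of bounded in-degree. Brodal, Rysgaard and Svenning in~\cite{BRS23} matched the ephemeral B-tree bounds, with amortized updates. All of these constructions depend on the value of $B$.

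\paragraph{Unknown Block Size:} Bender, Cole and Raman in~\cite{BCR02} studied partially persistent cache-oblivious search structures, and Byde and Twigg in~\cite{BT11} studied fully versioned cache-oblivious dictionaries. The closest earlier work is the general transformation of Davoodi, Fineman, Iacono and \"Ozkan~\cite{DFIO14}, which provides partial persistence. There, updates and queries on past versions cost $O(\log_B U)$ times the ephemeral cost for a polynomially smaller block size.

The result here extends this to full persistence. It also lowers the overhead from $\log_B U$ to a polynomial in $\log\log U$, which is an improvement unless $\log B$ is within such a polynomial of $\log U$. It does not subsume~\cite{DFIO14} in every respect. Queries on the newest version have no asymptotic overhead there, while here all versions are treated alike. Also, updates here are randomized, and the ephemeral cost of each operation is measured from an empty cache. The exponents $2$ and $4$ are not claimed to be optimal.

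\subsection{The Difficulties}

Picture the cells along one axis and the list of versions along the other. A natural plan is to tile this plane with boxes, each storing a snapshot followed by a bounded number of changes. Such tilings appear in~\cite{BGOSW96,DFIO14,BRS23}. Since $B$ is unknown, the boxes must be nested. Here their sizes grow doubly exponentially, as in the layouts of~\cite{BCR02}. Three difficulties arise.

The first is comparing versions. Under partial persistence a version is a fixed integer that can be stored beside the data. Under full persistence its tag keeps changing. Fetching the current tag costs a transfer per comparison, and refreshing stored copies costs a transfer per copy. The solution is to give every box a private list with its own POLP structure. One predecessor query converts a position in a box into a position in a smaller box, so a search never has to leave a box that it has entered. This is described in Section~\ref{sec:boxes}.

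The second is keeping growing boxes contiguous. Wasting a constant factor at each level of nesting would multiply to a polylogarithmic loss. Section~\ref{sec:layout} avoids this.

The third is paying for splits. A box may contain many scattered single-cell writes, which are expensive to index again, and be repeatedly filled by long sequential writes, which are cheap and so cannot pay for that work. Which writes count as cheap depends on $B$. The solution is to split a box into many pieces that are balanced for all block sizes simultaneously. This is analyzed in Section~\ref{sec:count}.

\subsection{Scanning and Searching Old Versions}

Two special cases illustrate the bounds. Any $K$ consecutive cells of any version can be read with $O((1+K/B^{1-\varepsilon})(\log\log U)^2)$ transfers. A search that costs $O(\log_B N)$ transfers in an ephemeral structure, such as a cache-oblivious B-tree~\cite{BDF05}, costs $O(\log_B N\cdot(\log\log U)^2)$ transfers in any version. As usual with full persistence, every update is charged according to its actual ephemeral cost, since an expensive update can be repeated on the same version.

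\section{Simulating an Operation}\label{sec:sim}

The model is the word RAM with an ideal cache~\cite{FLPR99}. Replacement is optimal, so an upper bound is proved by exhibiting some replacement schedule. A word can hold an address or a count of operations. A constant number of growing arrays can share the address space by interleaving, at a constant factor in cost.

The ephemeral structure is a program with $O(1)$ registers and an array of $U$ \emph{cells}, all zero in version $0$. An \emph{operation} names a version and performs a non-empty sequence of reads and writes on it. An \emph{update} writes at least one cell, and its final state becomes a new version. A \emph{query} discards whatever it wrote. Denote by $T_\pi(m,b)$ the number of blocks loaded when the accesses of operation $\pi$ are run on an initially empty ideal cache with $m$ blocks of $b$ cells. Denote by $n$ the sum, over all updates, of the number of distinct cells written.

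Fix a constant $\varepsilon\in(0,1)$, and set $\alpha=\varepsilon/5$ and $\kappa=6/\alpha^2$. Hidden constants may depend on $\varepsilon$. By padding, assume that $U$ is a power of two larger than $2^\kappa$. Logarithms are binary, and $L=\log\log U$.

\paragraph{Columns:} Start from $a=\log U$, and replace $a$ by $\lceil a/(1+\alpha)\rceil$ as long as $a>2\kappa$. Name the values obtained $a_1<\dots<a_J=\log U$, and put $a_0=0$. Then $\kappa<a_1\le 2\kappa$, and
\[
(1+\alpha/2)\,a_{\ell-1}\le a_\ell\le(1+\alpha)\,a_{\ell-1}\qquad(2\le\ell\le J).
\]
Hence $J=O(L)$, and $a_\ell\ge\kappa\alpha\ell/2$. Writing $W_\ell=2^{a_\ell}$, this gives
\begin{equation}\label{eq:big}
W_\ell^{\alpha}\ge 8^{\ell}\qquad(1\le\ell\le J).
\end{equation}
A \emph{column of level $\ell$} is an aligned interval of $W_\ell$ cells. The columns form a tree whose leaves are the cells.

The following definitions are used only in the analysis. Let $t\in\{0,\dots,J\}$ be the largest level with $W_t^{1+4\alpha}\le B$. Put $\beta=W_t$, and call the columns of level $t$ \emph{strips}. Let $b=\lceil B^{1-\varepsilon}\rceil$. If $0<t<J$ then $B<\beta^{(1+\alpha)(1+4\alpha)}$, and so $\beta\ge B^{1-5\alpha}$ and $\beta\ge b$. If $t=0$ then $B=O(1)$, and if $t=J$ there is only one strip. In all cases, \emph{$b$ consecutive cells meet $O(1)$ strips}.

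\paragraph{Histories:} An \emph{event} on a column is a non-empty array of assignments to distinct cells of that column. It is required to be \emph{grouped}, meaning that the assignments to each sub-column are consecutive. Let $x_j(e)$ be the number of level-$j$ columns that the event $e$ writes to. Its \emph{weight} is $|e|=x_0(e)$, and $x(e)=x_t(e)$ is its number of strips. Thus
\begin{equation}\label{eq:x}
x(e)\le|e|\le\beta\,x(e)\le B\,x(e).
\end{equation}
These measures extend to sequences of events by summation.

An event is \emph{complete} if it assigns all cells of its column. A \emph{history} is a sequence of events whose first event is complete. The \emph{state at $e$} results from applying all events up to and including $e$. The simulation keeps one history on the entire array, which starts as a single all-zero event and supports two procedures.
\begin{itemize}
\item $\Lookup(e,i)$ returns the value of cell $i$ in the state at $e$.
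\item $\Branch(e,e^+,e^-)$ inserts $e^+$ and then $e^-$ immediately after $e$. Here $e^-$ must list the same cells as $e^+$, in the same order, with their values in the state at $e$.
\end{itemize}
A call to \Branch{} does not change the state at any existing event. This is the version list of~\cite{DSST89}. A \emph{version table} maps each version to the event whose state it equals. The costs of the two procedures are established in Theorem~\ref{thm:history}. An operation $\pi$ on the version with event $e$ is simulated in three phases, of which a query needs only the first.

\subsection{Phase 1: Running the Operation}

Writes are collected in a \emph{scratch tree}, which has a constant-size header for every column. The record of a column is its header followed by the records of its children, so at level $\ell$ it occupies $O(W_\ell)$ consecutive words. A header stores the number of the last operation that wrote to the column, the head of a linked list of the children written by that operation, and a link for the list of its parent. The header of a cell also stores a value.

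A write walks down from the root. Each header on the way that carries an old operation number is reset and pushed onto its parent's list. A read of cell $i$ returns the scratch value if the header of $i$ carries the current number, and otherwise returns $\Lookup(e,i)$.

The history is not modified in this phase. All possible steps on the cells of one strip touch at most $J$ headers above the strip, the $O(B)$ words of its record, $O(J)$ words of fixed parameters, and the $O(L^2)$ blocks of Theorem~\ref{thm:history}(1). Therefore, for a constant $\gamma$, every ephemeral block of $b$ cells has a fixed \emph{footprint} of at most $\gamma L^2$ real blocks, which contains everything that its simulation touches.

Assume $M\ge\gamma L^2B$, and put $m=\lfloor M/(\gamma L^2B)\rfloor$ and $T_\pi=T_\pi(m,b)$. Follow the optimal ephemeral schedule, keeping in the real cache the footprints of the at most $m$ blocks in the ephemeral cache. Each ephemeral miss loads one footprint, so the phase costs $O(L^2T_\pi)$ transfers.

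\subsection{Phase 2: Collecting the Writes}

A depth-first traversal of the linked lists of the scratch tree outputs the written cells in grouped order. This is the event $e^+$. Calling $\Lookup(e,i)$ on the same cells, in the same order, produces $e^-$. The strips are handled one after another, so the cost is $O(L^2x(e^+))$ transfers.

\subsection{Phase 3: Creating the Version}

Finally $\Branch(e,e^+,e^-)$ is called, and $e^+$ is recorded in the version table. Every ephemeral block that $\pi$ writes to was loaded at least once, so $x(e^+)=O(T_\pi)$ and $|e^+|\le bT_\pi$. By Theorem~\ref{thm:history}(2), the amortized expected cost is
\[
O\bigl(L^3x(e^+)+L^4|e^+|/B\bigr)=O\bigl((L^3+L^4/B^{\varepsilon})\,T_\pi\bigr).
\]
Answers never depend on the random choices, so the operations may be chosen according to earlier answers. Combining the phases gives the main result.

\begin{theorem}\label{thm:main}
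For every constant $\varepsilon\in(0,1)$ there are a constant $\gamma$ and a cache-oblivious simulation that makes any data structure on $U$ cells fully persistent, with the following bounds. Let $L=\log\log U$. For any $B\ge1$ and $M\ge\gamma L^2B$, write $T_\pi=T_\pi(\lfloor M/(\gamma L^2B)\rfloor,\lceil B^{1-\varepsilon}\rceil)$.
\begin{enumerate}
\item A query $\pi$ on any version costs $O(L^2T_\pi)$ transfers in the worst case.
\item Any sequence of updates, on any versions, costs $O((L^3+L^4/B^\varepsilon)\sum_\pi T_\pi)$ expected transfers.
\item The space is $O((U+n)L)$ words. Initialization costs $O(L^2(1+U/B^{1-\varepsilon}))$ expected transfers.
\end{enumerate}
\end{theorem}

\section{Nested Boxes}\label{sec:boxes}

This section describes how a history is stored, leaving its placement in memory to Section~\ref{sec:layout}. The following result is used as a black box. Its amortized form is implicit in~\cite{Dietz89}.

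\begin{lemma}[from~\cite{Kop12}, Section 5]\label{lem:polp}
A list of $N$ elements and a family of disjoint subsets of it can be maintained in $O(N)$ words with the following bounds. Inserting an element after a given element, and adding it to a subset, takes $O(\log\log N)$ expected time. Finding the last member of a given subset that does not come after a given list element takes $O(\log\log N)$ worst-case time.
\end{lemma}

Searches do not modify this structure. Only amortized insertion bounds are needed below, so it may be rebuilt whenever $N$ doubles. With dynamic perfect hashing~\cite{DKM94} for its tables, it then occupies the first $O(N)$ words of an array. Its elements are named by serial numbers. No locality is assumed of it.

\subsection{Cutting a History}

For $\ell\ge1$ define
\[
g_\ell=W_\ell^{\alpha},\qquad C_\ell=W_\ell^{1+3\alpha}.
\]
Subscripts are dropped when the level is clear. By~(\ref{eq:big}), $g\ge8$ and $W\le C/(2g)$.

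To \emph{cut} a history of level $\ell$ at an event $e$, end the current piece just before $e$, and begin a new piece with the complete event that lists the state at $e$ in increasing order of cells. This event takes the place of $e$. All states are preserved, and the total weight grows by at most $W$.

Two rules are used for cutting a history $\sigma$. Both scan $\sigma$ and impose limits on the events of a piece \emph{other than its first}. A cut is made at the first event whose addition would violate a limit.
\begin{itemize}
\item The \emph{plain rule} limits the weight to $C/(2g)$.
\item The \emph{balanced rule} is applied only when $|\sigma|\le2C$. It limits the measure $x_j$ to $x_j(\sigma)/(4g)$, simultaneously for all $j=0,\dots,\ell$.
\end{itemize}

\begin{lemma}\label{lem:cut}
The plain rule makes at most $2g|\sigma|/C$ cuts, and the balanced rule makes at most $4g(\ell+1)$ cuts. Under both rules every piece has weight at most $C/g$. Under the balanced rule every piece $\rho$ satisfies $x_j(\rho)\le x_j(\sigma)/(4g)+W/W_j$ for all $j\le\ell$.
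\end{lemma}
\begin{proof}
Associate with a cut the event at which it is made, together with the events of the preceding piece other than its first. These groups are disjoint, and each exceeds one of the limits. This bounds the number of cuts caused by each limit. A piece consists of a complete event, whose $j$th measure is $W/W_j$, and of events that respect the limits. Under either rule its weight is therefore at most $W+C/(2g)\le C/g$.
\end{proof}

\subsection{The Contents of a Box}

A \emph{box} $X$ of level $\ell\ge1$ stores a history on one column of level $\ell$. It inherits the weight $|X|$ and the measure $x(X)$ of that history. It has three components.

\paragraph{The Log:} Each event is stored as a contiguous array and has a serial number. The events are linked in the order of the history.

\paragraph{The Index:} For each event $e$ and each child column $D$ that $e$ writes to, there is an \emph{entry} $(e,D)$. The entries form a list, ordered by their events, with ties broken arbitrarily. Each event points to its last entry. The list is kept in the structure of Lemma~\ref{lem:polp}, with one subset for each child column. The \emph{$D$-predecessor} of $e$ is the last entry of column $D$ that does not come after the last entry of $e$. It always exists, because the first event is complete.

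\paragraph{The Children:} If $\ell=1$, an entry simply stores the assigned value. If $\ell\ge2$, then for each child column $D$ the non-empty restrictions of the events of $X$ to $D$ form a history. That history is cut into pieces, and each piece is stored in a box of level $\ell-1$, called a \emph{child} of $X$. The entry $(e,D)$ stores the number of the child that contains the restriction of $e$, and the serial number of the restriction in that child. The restriction stores the serial number of the entry.

\medskip
The history of the entire array is likewise cut into pieces, stored in boxes of level $J$. For these \emph{top boxes}, the version table plays the role of the parent's entries.

\subsection{The Procedures}

\paragraph{Lookup:} To find cell $i$ at event $e$ of $X$, let $D$ be the child column that contains $i$, and find the $D$-predecessor of $e$. At level $1$ it holds the answer. Otherwise it names a child and an event of that child, where the search continues. This is correct because no later event up to $e$ writes to $D$, and cuts preserve states.

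\paragraph{Build:} Given a history, $\Build$ copies it into the log of a new box and creates the entries in order, chaining together the entries of each child column. At level $\ell\ge2$ it then handles the child columns one at a time. It copies out the restricted history, cuts it by the plain rule, builds the pieces recursively, and fills in the entries. The complete events needed at the cuts are obtained by replaying the restricted history on a temporary array of $W_{\ell-1}$ words.

\paragraph{Split:} $\Split(Y)$ copies out the history of $Y$ and cuts it by the balanced rule. It discards $Y$ with all its descendants, builds a box for each piece, and redirects the parent's entries to the new boxes.

\paragraph{Branch:} To insert $e^+,e^-$ after $e$ in $X$, store them in the log and insert their entries after the last entry of $e$. At level $\ell\ge2$, do the following for each child column $D$ that they write to. Find the $D$-predecessor of $e$, which names an event $e'$ of a child $Y$. Recursively insert the restrictions of $e^+$ and $e^-$ to $D$ after $e'$ in $Y$, and fill in the two entries. If now $|Y|>C_{\ell-1}$, call $\Split(Y)$. A top box is split in the same way when its weight exceeds $C_J$.

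The restrictions are sub-arrays, since events are grouped. The state at $e'$ is the state at $e$ restricted to $D$, so the recursive call is legal. No existing state changes, so all complete events created by earlier cuts remain correct.

\subsection{The Weight of a Box}

In the next lemma, the weight of a box includes all of any insertion that is in progress in it.

\begin{lemma}\label{lem:weight}
\begin{enumerate}
\item A box has weight at most $C/g$ when it is built, and at most $2C$ at all times. At least $C/2$ assignments are inserted into it before it is split. The pieces of a split have total weight at most $C$ more than the box.
\item Let $X$ have level $\ell+1\ge2$. At most $2^{-\ell}|X|/W_\ell$ cuts have been made in the histories of its child columns, counting those made when $X$ was built. Hence its children have total weight at most $(1+2^{-\ell})|X|$.
\item The top boxes have total weight $O(U+n)$.
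\end{enumerate}
\end{lemma}
\begin{proof}
The initial top box has weight $W\le C/g$, and every other box starts as a piece covered by Lemma~\ref{lem:cut}. An insertion adds at most $2W\le C$, and a box is split as soon as its weight exceeds $C$. The cuts of a split add at most $4g(\ell+1)W=4(\ell+1)W^{-2\alpha}C\le C$, by~(\ref{eq:big}). This proves (1).

For (2), use the parameters of level $\ell$. Building $X$ makes at most $2g|X|/C$ cuts. By (1), there have since been at most $2|X|/C$ splits of children, each making at most $4g(\ell+1)$ cuts. The total number of cuts, multiplied by $W$, is at most
\[
(8\ell+10)\,W^{-2\alpha}|X|\le(8\ell+10)\,64^{-\ell}|X|\le2^{-\ell}|X|.
\]
The same count, applied to the history of the entire array, whose weight is $U+2n$, proves (3).
\end{proof}

\section{Memory Layout}\label{sec:layout}

Every box is stored in a contiguous \emph{area} that also contains all of its descendants. References inside an area are serial numbers or offsets, so an area can be moved by copying it. Temporary data is kept on one global stack.

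\subsection{Allowances}

Let $\delta=1/J$. Each box $X$ has an \emph{allowance} $A(X)$ with $|X|\le A(X)\le(1+\delta)|X|$. When $X$ is built, the allowance is set to $(1+\delta)|X|$.

The log, the index, and a \emph{directory} of the offsets of the children are stored in a constant number of arrays. By Lemma~\ref{lem:weight}(2), the directory of a box of level $\ell\ge2$ has $O(|X|/W_{\ell-1})$ rows, including those of discarded children. So all these arrays fit in $c_1A(X)$ words for a constant $c_1$, chosen large enough to absorb rounding. They are followed by a \emph{heap} that holds the areas of the children. The area of a box of level $\ell$ has $c_\ell A(X)$ words, where
\[
c_{\ell+1}=c_1+(1+\delta)^2(1+2^{-\ell})\,c_\ell .
\]
The product of all the factors $(1+\delta)^2(1+2^{-\ell})$ is bounded by a constant, so $c_\ell=O(\ell)$. By~(\ref{eq:big}) and Lemma~\ref{lem:weight}(1), an area of level $\ell$ has
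\begin{equation}\label{eq:area}
O(\ell\,C_\ell)=O(W_\ell^{1+4\alpha})
\end{equation}
words. The same bound holds for the stack space used by any procedure on such a box.

\subsection{Enlarging and Compacting}

Before \Branch{} descends into a box $Y$, it computes the weight $z$ that $Y$ is about to have. If $z>A(Y)$, then $Y$ is \emph{enlarged}. Its contents are copied to the stack, its area is released, a new area for the allowance $(1+\delta)z$ is \emph{requested} from its parent, and the contents are copied back with the children packed together. A split similarly releases one area and makes one request, for the areas of all its pieces.

A box serves a request from the unused end of its heap. If there is no room, it first \emph{compacts} the heap, by copying its children to the stack and back without gaps. Children are copied verbatim and keep their allowances. Compaction does not change the area of the box, so it never causes a request to the level above. Also, no box moves while a procedure is running inside it.

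\begin{lemma}\label{lem:room}
Every request to a box $X$ of level $\ell+1$ can be served. When $X$ is compacted, more than $\delta c_\ell A(X)$ words have been requested from it since it was last built, enlarged or compacted, counting the current request.
\end{lemma}
\begin{proof}
The allowance of $X$ already covers the insertion in progress. By Lemma~\ref{lem:weight}(2), the areas of the children, including the requested ones, take at most $(1+\delta)(1+2^{-\ell})c_\ell A(X)$ words. The heap is $1+\delta$ times as large as this bound. Hence at least $\delta c_\ell A(X)$ words at its end are unused whenever the children have just been packed.
\end{proof}

The top boxes lie in one unbounded heap with its own directory. This heap is compacted whenever its released words outnumber its occupied words. By Lemma~\ref{lem:weight}(3), the heaps and the stack take $O(c_J(U+n))$ words. This establishes the following.

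\begin{lemma}\label{lem:space}
The history occupies $O((U+n)L)$ words.
\end{lemma}

\section{Counting Block Transfers}\label{sec:count}

Assume throughout that $M/B$ is at least a sufficiently large constant. For a given sequence of calls to \Branch, put
\[
P=\sum 2\,x(e^+),\qquad K=\sum 2\,|e^+| ,
\]
so that $K\le\beta P$ by~(\ref{eq:x}). Each of the $K$ assignments is inserted into exactly one box at every level.

If $t\ge1$, then by~(\ref{eq:area}) a box of level $t$, its input, and the stack space used for it lie in $O(1)$ blocks. So building it, enlarging it, or running \Branch{} in it costs $O(1)$ transfers, including all the work triggered in its descendants. Above level $t$, every instruction executed by an index is charged one transfer. An index has $U^{O(1)}$ entries, so each of its operations costs $O(L)$.

\subsection{Lookups and Insertions}

Fix an event and a strip. In a box above level $t$, the words read by \Lookup{} depend on the cell only through the strip that contains it. So all lookups in the strip read the same $O(JL)$ words above level $t$, and then, if $t\ge1$, continue in the same box of level $t$. Together they touch $O(L^2)$ blocks.

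Consider next one call to \Branch, excluding splits, enlargements and compactions. At each level above $t$ it creates at most $2x(e^+)$ entries, because distinct child columns contain distinct strips. Each entry costs $O(L)$ expected transfers. By~(\ref{eq:x}), scanning and copying the events costs $O(x(e^+))$ per level. If $t\ge1$, the call enters $x(e^+)$ boxes of level $t$. The total over all calls is $O(L^2P)$.

\subsection{The Cost of Moving Boxes}

\begin{lemma}\label{lem:move}
All enlargements and compactions cost $O(L^3P+L^4K/B)$ transfers.
\end{lemma}
\begin{proof}
When a box is enlarged for weight $z$, at least $\delta z/2$ assignments have been inserted into it since its allowance was last set, counting the current insertion. So at each level the allowances set by enlargements sum to $O(K/\delta)$. By Lemma~\ref{lem:weight}(1), the allowances of the pieces created by splits at that level sum to $O(K)$. Hence the boxes of level $\ell$ request $O(c_\ell K/\delta)$ words in total. By Lemma~\ref{lem:room}, the allowances of the boxes of level $\ell+1$, summed over all their compactions, amount to $O(K/\delta^2)$.

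Enlarging or compacting a box of level $\ell>t$ with allowance $A$ copies $O(c_\ell A)$ words. They lie in $O(A/\beta)$ contiguous segments, one for each array and each child. This costs $O(c_\ell A/B+A/\beta)$ transfers. Summing over the levels gives
\[
O\Bigl(J\cdot\frac{K}{\delta^2}\Bigl(\frac LB+\frac1\beta\Bigr)\Bigr)=O\bigl(L^4K/B+L^3P\bigr).
\]
Enlargements at level $t$ cost $O(P)$ in total, and lower levels have already been accounted for. Finally, an enlargement or split releases at most twice as many words as it requests. A compaction of the top heap costs $O(1/B+1/(c_J\beta))$ per released word, so these compactions are within the same bound.
\end{proof}

\subsection{The Cost of One Split}

\begin{lemma}\label{lem:build}
Let $\sigma$ be a history of level $\ell\ge\max(t,1)$. Building a box for $\sigma$ costs $O(L^2x(\sigma))$ expected transfers, and so does splitting a box that stores $\sigma$. In both cases, at each level from $\max(t,1)$ to $\ell$, the boxes created have total measure $x$ at most $O(x(\sigma))$.
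\end{lemma}
\begin{proof}
Let $X$ be a newly built box of level $j+1$, where $j\ge\max(t,1)$. Restricting events to child columns preserves the sum of $x$. Each cut adds at most $W_j/\beta$ to it. By Lemma~\ref{lem:weight}(2) and~(\ref{eq:x}), the children of $X$ have total measure at most
\[
x(X)+2^{-j}|X|/\beta\le(1+2^{-j})\,x(X).
\]
Since $\prod_{j\ge1}(1+2^{-j})<3$, the total measure at every level in question is at most $3x(\sigma)$.

In a box $X$ above level $t$, \Build{} creates at most $x(X)$ entries, at $O(L)$ expected transfers each. Copying an event $e$ costs $O(x(e))$ transfers. So does replaying it on the temporary array, because it is grouped and a strip lies in $O(1)$ blocks. The same is true of writing out a complete event. The work for $X$ itself is thus $O(L\,x(X))$. A box of level $t$ costs $O(1)$. Summing over the levels proves the claim for \Build.

A split computes the $\ell+1$ measures of all events, with one scan for each measure, and redirects at most one entry per event. This costs $O(L\,x(\sigma))$. Its cuts add at most $C/\beta$ to the measure, by Lemma~\ref{lem:weight}(1), and $C/\beta<x(\sigma)$ because $|\sigma|>C$. The claim now follows by applying the bound for \Build{} to the pieces.
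\end{proof}

\subsection{The Cost of All Splits}

For $\ell\ge\max(t,1)$, let $Z_\ell$ be the sum of $x(X)$ over all splits of boxes $X$ of level $\ell$. It remains to bound these sums. This is where the balanced rule is needed.

\begin{lemma}\label{lem:splits}
$\sum_\ell Z_\ell=O(LP)$.
\end{lemma}
\begin{proof}
Fix a level $\ell\ge\max(t,1)$, and put $\theta=C/\beta$ and $R=\lceil1/\alpha\rceil$. For a box $X$ of this level, write $x(X)=s+y$, where $s$ is the measure it had when it was built and $y$ is the measure inserted since. The values $y$ of all boxes that ever exist at this level sum to $P$.

Define the \emph{rank} of $X$ as the least integer $r\ge0$ with $s\le\theta g^r$. By Lemma~\ref{lem:weight}(1),
\begin{equation}\label{eq:rank}
s\le C/g=\theta\beta/g .
\end{equation}
Since $\beta\le W=g^{1/\alpha}$, the rank is at most $R$. Let $\Psi$ be the sum of $rs$ over the current boxes of level $\ell$. The initial boxes have $s=W/\beta\le\theta$, so initially $\Psi=0$. Insertions do not change $\Psi$.

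Consider a split of $X$. By Lemma~\ref{lem:weight}(1) and~(\ref{eq:x}), $y\ge\theta/2$. The pieces have total measure at most $s+y+\theta\le s+3y$. Let $\Delta\Psi$ be the change in $\Psi$. There are two cases.
\begin{itemize}
\item Suppose $s\le2y$. Then $x(X)\le3y$ and $\Delta\Psi\le R(s+3y)\le5Ry$.
\item Suppose $s>2y$. Then $s>\theta$, so $r\ge1$, and $x(X)\le\frac32\theta g^r$. By Lemma~\ref{lem:cut} with $j=t$, every piece has measure at most
\[
\frac{x(X)}{4g}+\frac W\beta\le\frac38\,\theta g^{r-1}+\frac\theta2\le\theta g^{r-1}.
\]
So every piece has rank at most $r-1$, and $\Delta\Psi\le(r-1)(s+3y)-rs\le3Ry-s$.
\end{itemize}
In both cases $x(X)+\Delta\Psi\le(5R+3)y$.

The only other way for $\Psi$ to change is a split at a higher level, which discards some boxes of level $\ell$ and builds new ones. Call level $\ell$ \emph{high} if $g_\ell\ge\beta$, and \emph{low} otherwise. At a high level all ranks are $0$, by~(\ref{eq:rank}), so $\Psi$ is always $0$ and
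\[
Z_\ell\le(5R+3)P .
\]
At a low level, Lemma~\ref{lem:build} shows that splitting a higher box $X'$ raises $\Psi$ by $O(R\,x(X'))$. Since $\Psi\ge0$,
\begin{equation}\label{eq:low}
Z_\ell=O\Bigl(P+\sum_{j>\ell}Z_j\Bigr).
\end{equation}
The high levels contribute $O(JP)$ together. A low level satisfies $a_t\le a_\ell<a_t/\alpha$, and the exponents $a_\ell$ grow geometrically, so there are only $O(1)$ low levels. They all lie below the high ones. Applying~(\ref{eq:low}) to them from the top down gives $Z_\ell=O(JP)$ for each, and the lemma follows.
\end{proof}

\subsection{Putting It Together}

By Lemmas~\ref{lem:build} and~\ref{lem:splits}, all splits cost $O(L^3P)$ expected transfers. The insertions themselves cost $O(L^2P)$, and Lemma~\ref{lem:move} covers the movement of boxes. Initialization builds one complete event, of measure $U/\beta=O(1+U/b)$. The algorithm never refers to $B$, $M$ or $t$, so these bounds hold for all block sizes at once. Together with Lemma~\ref{lem:space}, this proves the theorem that was used in Section~\ref{sec:sim}.

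\begin{theorem}\label{thm:history}
A history on $U$ cells can be maintained cache-obliviously so that, whenever $M/B$ is at least a sufficiently large constant, the following hold.
\begin{enumerate}
\item \Lookup{} does not modify the structure. For a fixed event and a fixed strip, the lookups of all cells of the strip together touch $O(L^2)$ blocks.
\item Any sequence of calls to \Branch{} costs $O\bigl(\sum(L^3x(e^+)+L^4|e^+|/B)\bigr)$ expected transfers.
\item The space is $O((U+n)L)$ words, where $n=\sum|e^+|$. Initialization costs $O(L^2(1+U/B^{1-\varepsilon}))$ expected transfers.
\end{enumerate}
\end{theorem}

{\small
\begin{thebibliography}{BGO$^+$96}

\bibitem[AV88]{AV88}
A.~Aggarwal and J.~S. Vitter.
\newblock The input/output complexity of sorting and related problems.
\newblock {\em Commun. ACM}, 31(9):1116--1127, 1988.

\bibitem[BCR02]{BCR02}
M.~A. Bender, R.~Cole, and R.~Raman.
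\newblock Exponential structures for efficient cache-oblivious algorithms.
\newblock In {\em Proc. 29th ICALP}, 2002.

\bibitem[BDF05]{BDF05}
M.~A. Bender, E.~D. Demaine, and M.~Farach-Colton.
\newblock Cache-oblivious B-trees.
\newblock {\em SIAM J. Comput.}, 35(2):341--358, 2005.

\bibitem[BGO$^+$96]{BGOSW96}
B.~Becker, S.~Gschwind, T.~Ohler, B.~Seeger, and P.~Widmayer.
\newblock An asymptotically optimal multiversion B-tree.
\newblock {\em VLDB J.}, 5(4):264--275, 1996.

\bibitem[BRS23]{BRS23}
G.~S. Brodal, C.~M. Rysgaard, and R.~Svenning.
\newblock External memory fully persistent search trees.
\newblock In {\em Proc. 55th STOC}, 2023.

\bibitem[BSTT20]{BSTT20}
G.~S. Brodal, S.~Sioutas, K.~Tsakalidis, and K.~Tsichlas.
\newblock Fully persistent B-trees.
\newblock {\em Theor. Comput. Sci.}, 841, 2020.

\bibitem[BT11]{BT11}
A.~Byde and A.~Twigg.
\newblock Optimal query/update tradeoffs in versioned dictionaries.
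\newblock Preprint, 2011.

\bibitem[DFI\"O14]{DFIO14}
P.~Davoodi, J.~T. Fineman, J.~Iacono, and \"O.~\"Ozkan.
\newblock Cache-oblivious persistence.
\newblock In {\em Proc. 22nd ESA}, 2014. arXiv:1402.5492.

\bibitem[Die89]{Dietz89}
P.~F. Dietz.
\newblock Fully persistent arrays.
\newblock In {\em Proc. 1st WADS}, pages 67--74, 1989.

\bibitem[DKM$^+$94]{DKM94}
M.~Dietzfelbinger, A.~Karlin, K.~Mehlhorn, F.~Meyer auf der Heide, H.~Rohnert, and R.~E. Tarjan.
\newblock Dynamic perfect hashing: upper and lower bounds.
\newblock {\em SIAM J. Comput.}, 23(4):738--761, 1994.

\bibitem[DSST89]{DSST89}
J.~R. Driscoll, N.~Sarnak, D.~D. Sleator, and R.~E. Tarjan.
\newblock Making data structures persistent.
\newblock {\em J. Comput. Syst. Sci.}, 38(1):86--124, 1989.

\bibitem[FLPR99]{FLPR99}
M.~Frigo, C.~E. Leiserson, H.~Prokop, and S.~Ramachandran.
\newblock Cache-oblivious algorithms.
\newblock In {\em Proc. 40th FOCS}, 1999.

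\bibitem[Kop12]{Kop12}
T.~Kopelowitz.
\newblock On-line indexing for general alphabets via predecessor queries on subsets of an ordered list.
\newblock In {\em Proc. 53rd FOCS}, 2012.

\end{thebibliography}
}

\end{document}
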